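\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\xican}{\xi_{\mathrm{can}}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title{Amphichiral knots and Seifert fibred surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The figure-eight knot is expected to be the only amphichiral hyperbolic knot with a Seifert fibred surgery of non-zero slope. We prove this for one of the two orientations of the Seifert fibred space. For both orientations, we prove it for every strongly amphichiral knot whose Alexander polynomial is not a square. We also show that a strongly amphichiral hyperbolic knot with such a surgery is fibred and that the slope is an integer, which settles the integrality conjecture for these knots. The full statement about the figure-eight knot remains open.
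\end{abstract}

\maketitle

\section{Introduction}
A Dehn surgery $S^3_r(K)$ on a hyperbolic knot $K\subset S^3$ is \emph{exceptional} when the resulting manifold is not hyperbolic. The Seifert fibred surgeries are the least understood ones; the \emph{integrality conjecture} predicts that their slopes are always integers, see \cite{Go}.

A knot is \emph{amphichiral} if it is preserved by an orientation-reversing diffeomorphism of $S^3$, and \emph{strongly amphichiral} if this map can be taken to be an involution. The symmetry is called \emph{positive} or \emph{negative} according to whether it preserves or reverses the orientation of the knot. For hyperbolic knots the two notions are close: by a result of Kawauchi \cite{Ka}, a negative amphichiral hyperbolic knot is strongly amphichiral.

An amphichiral knot satisfies $S^3_{-r}(K)\simeq-S^3_r(K)$, so its non-zero exceptional slopes come in pairs. The basic example is the figure-eight knot, whose surgeries of slope $\pm1$, $\pm2$ and $\pm3$ are Seifert fibred with multiplicities $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$. Ichihara and Mattman \cite{IMat} point out that no other amphichiral knot is known to have a non-zero exceptional slope, and Ichihara and Saito \cite{IS} suggest that the figure-eight is the only hyperbolic knot with exceptional chirally cosmetic surgeries. We study the following case, which to our recollection is attributed to Motegi.

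\begin{conj}\label{conj}
The figure-eight knot is the only amphichiral hyperbolic knot with a Seifert fibred surgery of non-zero rational slope.
\end{conj}

The slopes $\pm p/q$ are at distance $2pq$, so the bound of Lackenby and Meyerhoff \cite{LM} gives $pq\leq4$. The conjecture can be read off from the classification of exceptional surgeries where this is available, for example for alternating knots \cite{IMas}. The closest general results are those of Ozsv\'ath and Szab\'o \cite{OS-Seifert}, Wu \cite{Wu} and Gainullin \cite{Gai}, who determine the signs of the torsion coefficients of a knot with a Seifert fibred surgery. These signs depend on the orientation of the manifold.

\begin{remark}
A rational homology sphere which is Seifert fibred over $S^2$, with at least three singular fibres, bounds a negative-definite star-shaped plumbing for exactly one orientation; namely, the one for which its Euler number $e$ is negative. With this orientation we call it \emph{negative-definite}.
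\end{remark}

Our first result proves Conjecture \ref{conj} for one orientation.

\begin{teo}\label{teo:definite}
Let $K$ be an amphichiral hyperbolic knot and let $r>0$. If $S^3_r(K)$ is a negative-definite Seifert fibred space, then $K$ is the figure-eight knot and $r$ is an integer.
\end{teo}

For the other orientation we use the involution.

\begin{teo}\label{teo:strong}
Let $K$ be a strongly amphichiral hyperbolic knot such that $S^3_r(K)$ is Seifert fibred for a rational number $r\neq0$. Then $K$ is fibred and $r$ is an integer. Furthermore, either
\begin{enumerate}
\item $K$ is the figure-eight knot, or
\item $K$ has even genus at least $4$ and $\Delta_K=f^2$, where $f\in\Z[t^{\pm1}]$ is symmetric and its non-zero coefficients are $1,-1,1,\dots,-1,1$ in this order.
\end{enumerate}
\end{teo}

Hence the integrality conjecture holds for all strongly amphichiral knots. Among these knots, Conjecture \ref{conj} holds for those which are not fibred, those whose determinant is not a square, those of odd genus and those of genus two.

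We do not prove Conjecture \ref{conj} in full. We cannot exclude the second alternative of Theorem \ref{teo:strong}, although we know of no knot which realises it. For amphichiral knots which are not strongly amphichiral, and are therefore non-invertible, we only have Theorem \ref{teo:definite}.

The proofs have two steps. First, Heegaard Floer homology restricts the Alexander polynomial. In Theorem \ref{teo:definite} it also forces the $d_3$-invariant of the Milnor fillable contact structure $\xican$ to equal a correction term; Alfieri, Cavallo and Matkovi\v c \cite{ACM} use an equality of this kind to obstruct symplectic fillings of Brieskorn spheres. Second, we compute the Casson--Walker invariant and the degree two LMO invariant from the knot and from the Seifert fibration. The use of the latter invariant for surgery problems is due to Ito \cite{Ito}, and Baldwin and Sivek \cite{BS} combined it with Floer homology to study the knot $5_2$.

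The resulting equations involve only the multiplicities $a_1\leq\dots\leq a_n$ of the singular fibres. We set
\begin{equation}\label{eq:def}
a=a_1\cdots a_n,\qquad s_j=n-2-\sum_{i=1}^n a_i^{-j},\qquad D_1=a\,(s_1^2+s_2),\qquad D_2=a^2(s_2^2+s_4),
\end{equation}
and we need the following elementary statement.

\begin{prop}\label{prop:arith}
Let $p,q$ be positive integers with $pq\leq4$. Suppose that $Y$ is Seifert fibred over $S^2$ with $n\geq3$ singular fibres, and that $H_1(Y;\Z)\simeq\Z/p\Z$. Then
\begin{enumerate}
\item there is no integer $k\geq2$ with $D_1=24k+2$ and $D_2=24k\,(84k+12q+2-2p^2)+2$;
\item one has $D_2\neq4514+96p^2$.
\end{enumerate}
\end{prop}

\section{Seifert fibred surgeries on amphichiral knots}
We write $\Delta_K=\sum_j\delta_jt^j$ for the symmetrised Alexander polynomial with $\Delta_K(1)=1$, and $t_0(K)=\sum_{j>0}j\delta_j$ for its zeroth torsion coefficient. The Conway polynomial is $\nabla_K=1+c_2z^2+c_4z^4+\cdots$. We begin with an inequality for $t_0$ whose equality case is rigid.

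\begin{lemma}\label{lemma:Alexander}
If $K$ is strongly amphichiral then $t_0(K)\leq0$. If equality holds then $\Delta_K=f^2$, with $f$ as in Theorem \ref{teo:strong}.
\end{lemma}
\begin{proof}
Let $\doteq$ denote equality up to a unit of $\Z[t^{\pm1}]$. Hartley and Kawauchi \cite{HK} show that, in the negative case, there is an $F\in\Z[t^{\pm1}]$ such that
\begin{equation}\label{eq:HK}
\Delta_K(t^2)\doteq F(t)F(t^{-1})\qquad\text{and}\qquad F(t^{-1})\doteq F(-t).
\end{equation}
In the positive case they show that $\Delta_K\doteq G^2$. Then $G(t^{-1})\doteq G(t)$ by unique factorisation, so \eqref{eq:HK} holds with $F(t)=G(t^2)$. The first relation in \eqref{eq:HK} is an equality, since both sides are symmetric and positive at $t=1$.

Write $F(t)=f(t^2)+t\,h(t^2)$. Comparing even parts gives
\[\Delta_K(t)=f(t)f(t^{-1})+h(t)h(t^{-1}).\]
In particular $f(1)^2+h(1)^2=1$, and after multiplying $F$ by $\pm1$ or $\pm t$ we have $f(1)=1$ and $h(1)=0$.

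Given $u=\sum u_it^i$, let $\sigma_k(u)=\sum_{i\leq k}u_i$. The contribution of $u(t)u(t^{-1})$ to $t_0$ is
\[\sum_{i<l}(l-i)\,u_iu_l=\sum_k\ \sum_{i\leq k<l}u_iu_l=\sum_k\sigma_k(u)\big(u(1)-\sigma_k(u)\big).\]
Therefore
\[t_0(K)=\sum_k\sigma_k(f)\big(1-\sigma_k(f)\big)-\sum_k\sigma_k(h)^2 .\]
Every term is non-positive, because the partial sums are integers.

If $t_0(K)=0$ then $h=0$ and each $\sigma_k(f)$ is $0$ or $1$. The non-zero coefficients of $f$ are then $1,-1,\dots,-1,1$. The second relation in \eqref{eq:HK} now gives $f(t^{-1})\doteq f(t)$, so $f$ becomes symmetric once we shift its middle non-zero term to degree zero. Hence $\Delta_K=f^2$.
\end{proof}

From now on $K$ is an amphichiral hyperbolic knot of genus $g$, and $Y=S^3_{p/q}(K)$ is Seifert fibred. By symmetry we can assume $p,q>0$. We have $pq\leq4$ from \cite{LM}, so $p=1$ or $q=1$.

The manifold $Y$ is not an $L$-space. Otherwise we would have $\tau(K)=g>0$, whereas $\tau$ vanishes on amphichiral knots. Lens spaces are $L$-spaces, and so are Seifert fibred spaces over $\mathbb RP^2$, see \cite{BGW}. Thus $Y$ fibres over $S^2$ with $n\geq3$ singular fibres, one of $\pm Y$ is negative-definite, and $|e|=p/a$.

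Floer homology is taken over $\F=\Z/2\Z$. If $M$ is negative-definite, with plumbing graph $\Gamma$ and canonical class $\kappa$, then the Milnor fillable structure has $d_3(\xican)=(\kappa^2+|\Gamma|)/4$; here $d_3$ is normalised to vanish on the standard sphere. We use three facts about such an $M$.
\begin{itemize}
\item[(A)] The group $HF^+(-M,\s)$ is supported in the gradings $d(-M,\s)+2\Z_{\geq0}$, see \cite{OS-plumbed}. Duality identifies grading $j$ of $HF_\red(-M,\s)$ with grading $-j-1$ of $HF_\red(M,\s)$. Hence $HF_\red(M,\s)$ is supported in gradings at most $d(M,\s)-1$.
\item[(B)] If $M$ is not an $L$-space then $HF_\red(-M,\s_{\mathrm{can}})\neq0$, where $\s_{\mathrm{can}}$ is the Spin$^c$-structure of $\xican$, see \cite[Theorems 6.3 and 8.3]{Ne}.
\item[(C)] Since $\xican$ is Stein fillable, its contact invariant is a non-zero element of $\ker U\subset HF^+(-M,\s_{\mathrm{can}})$, of grading $-d_3(\xican)$, see \cite{OS-contact}.
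\end{itemize}

We also recall the rational surgery formula of \cite{OS-rational}, in the form given in \cite[Section 3.1]{Gai}. Let $A_s$ be the quotient complex $C\{i\geq0\text{ or }j\geq s\}$ of $C=CFK^\infty(K)$. Its homology is the sum of a tower, whose bottom has grading $-2V_s$, and a finite-dimensional part $A^\red_s$, which vanishes for $|s|\geq g$. For $0\leq i<p$, let $\ell_i$ be the $i$-th correction term of $p/q$-surgery on the unknot.
\begin{itemize}
\item[(D)] One has $d(Y,i)\leq\ell_i$. As a graded vector space, $HF_\red(Y,i)$ contains the sum over $\nu\in\Z$ of the groups $A^\red_{\lfloor(i+p\nu)/q\rfloor}$. For $\nu\geq0$ the grading of the $\nu$-th summand is raised by
\[\ell_i+2\sum_{0\leq\mu<\nu}\Big\lfloor\frac{i+p\mu}{q}\Big\rfloor .\]
If $V_0=0$ then $d(Y,i)=\ell_i$ and these summands make up all of $HF_\red(Y,i)$.
\end{itemize}

\begin{lemma}\label{lemma:Floer}
Suppose that $Y$ is negative-definite. Then $g=1$ and $\nabla_K=1-mz^2$, where $m=\dim\HFK(K,1)\geq1$. Furthermore, one has $4d_3(\xican)=p-1$.
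\end{lemma}
\begin{proof}
The projection from $A_{g-1}$ to $C\{i\geq0\}\simeq CF^+(S^3)$ is surjective in homology, and the homology of its kernel is $\HFK(K,g)$ with the grading lowered by $2$. It follows that
\begin{equation}\label{eq:top}
\dim\,(A^\red_{g-1})_{j-2}=\dim\HFK_j(K,g)\qquad\text{for every }j\geq1.
\end{equation}
Moreover, if $\HFK_j(K,g)=0$ for all $j\leq0$, then $V_{g-1}=0$ and \eqref{eq:top} accounts for all of $A_{g-1}^\red$.

Since $K$ is isotopic to its mirror image, the symmetries of knot Floer homology give
\[\HFK_j(K,g)\simeq\HFK_{j-2g}(K,-g)\simeq\HFK_{2g-j}(K,g).\]
The largest $j$ with $\HFK_j(K,g)\neq0$ therefore satisfies $j\geq g\geq1$. Write $q(g-1)=i+p\nu$ with $0\leq i<p$ and $\nu\geq0$. By \eqref{eq:top} and (D), the group $HF_\red(Y,i)$ is non-zero in a grading at least $d(Y,i)+j-2$. Then (A) gives $j\leq1$.

We conclude that $g=1$ and, by the symmetry above, that $\HFK(K,1)$ is supported in grading $1$. Taking Euler characteristics gives $\nabla_K=1-mz^2$. In addition $V_0=0$, and $A_0^\red$ lies in grading $-1$.

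The only non-zero summands in (D) have $0\leq i+p\nu<q$. Because $p=1$ or $q=1$, all of them have $i=0$. Their grading is raised by exactly $\ell_0=d(Y,0)$, and this number equals $(p-1)/4$. By (B) the structure $\s_{\mathrm{can}}$ is the one labelled $0$. By duality, both $HF_\red(-Y,0)$ and the bottom of the tower of $HF^+(-Y,0)$ lie in grading $-\ell_0$. The same is then true of $\ker U$, and (C) gives $d_3(\xican)=\ell_0$.
\end{proof}

We now relate $D_1$ and $D_2$ to the knot. We denote by $\lambda$ the Casson--Walker invariant, normalised to be additive under connected sum and equal to $-1$ on the negative-definite Poincar\'e sphere.

\begin{lemma}\label{lemma:D1}
If $Y$ is negative-definite then $D_1=24mq+2$.
\end{lemma}
\begin{proof}
For a negative-definite Seifert fibred space one has, see \cite{NN},
\[-24\lambda(Y)=-\frac{s_2}{e}+e+3+12S\qquad\text{and}\qquad4d_3(\xican)=\frac{s_1^2}{e}+e+5+12S,\]
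where $S$ is the same sum of Dedekind sums in both formulae. Subtracting, and using $e=-p/a$, we obtain
\[D_1=2p-24p\,\lambda(Y)-4p\,d_3(\xican).\]
Since $p=1$ or $q=1$, the surgery formula for $\lambda$ reads $24p\,\lambda(Y)=24qc_2-(p-1)(p-2)$. Lemma \ref{lemma:Floer} then gives
\[D_1=2p+24mq+(p-1)(p-2)-p(p-1)=24mq+2.\qedhere\]
\end{proof}

The next identity holds for both orientations.

\begin{lemma}\label{lemma:D2}
One has $D_2=288q^2(7c_2^2-c_2-10c_4)+48c_2(p^2-1)+2$.
\end{lemma}
\begin{proof}
Let $\omega_{2j}$ be the wheel with $2j$ legs, and let $\theta_2$ be the connected graph obtained by joining the legs of two copies of $\omega_2$. The degree two part of the LMO invariant is a combination of $\theta_2$ and the square of the theta graph $\theta$. Let $\lambda_2$ be the coefficient of $\theta_2$. Ito's formula \cite[Theorem 1.2]{Ito}, with the value for a lens space inserted, is
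\begin{equation}\label{eq:Ito}
\lambda_2(Y)=\frac{7c_2^2-c_2-10c_4}{8}\cdot\frac{q^2}{p^2}-v_3(K)\,\frac qp+\Big(\frac{c_2}{48}-\frac1{1152}\Big)\Big(1-\frac1{p^2}\Big).
\end{equation}
The order three invariant $v_3$ changes sign under mirroring, so $v_3(K)=0$.

Set $\Omega_x=\exp(\omega_2/48-\omega_4/5760+\cdots)$, and let $\Omega_{x/b}$ be obtained by scaling each leg by $1/b$. Bar-Natan and Lawrence \cite[Section 5]{BL} show that the LMO invariant of the Seifert fibred space $Y$ is the product of $\langle\Omega,\Omega\rangle^{-1}$, the exponential of a multiple of $\theta$, and the formal Gaussian integral of
\[\Omega_x^{2-n}\prod_{i=1}^n\Omega_{x/a_i}=\exp\Big(-\frac{s_2}{48}\,\omega_2+\frac{s_4}{5760}\,\omega_4+\cdots\Big).\]
The integral joins the legs in pairs in all possible ways, with a factor $\pm1/e$ for each pair. This sign plays no role in degree two.

The connected pairings of $\omega_2^2/2$ sum to $\theta_2$. The three pairings of $\omega_4$ give two copies of $\theta_2$ and one tetrahedron, which equals $\theta_2/2$ by the IHX relation. The coefficient of $\theta_2$ in $\langle\Omega,\Omega\rangle$ is $2/48^2$. Hence
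\[\lambda_2(Y)=\frac1{e^2}\Big(\frac{s_2^2}{48^2}+\frac52\cdot\frac{s_4}{5760}\Big)-\frac{2}{48^2}=\frac{D_2}{2304\,p^2}-\frac1{1152}.\]
Comparing with \eqref{eq:Ito} and multiplying by $2304\,p^2$ proves the claim.
\end{proof}

The three surgeries on the figure-eight knot give a check on the normalisations. For the triples $(2,3,7)$, $(2,4,5)$ and $(3,3,4)$, Equation \eqref{eq:def} gives $D_1=26$ each time, and $D_2=2306$, $2162$ and $1922$. These are the values in the two lemmas for $m=q=1$ and $p=1,2,3$.

\begin{proof}[Proof of Theorem \ref{teo:definite}]
By Lemma \ref{lemma:Floer} we have $g=1$, $c_2=-m$ and $c_4=0$. Set $k=mq$, and note that $m(p^2-1)=k(p^2-1)$ because $p=1$ or $q=1$. Lemmas \ref{lemma:D1} and \ref{lemma:D2} give
\[D_1=24k+2\qquad\text{and}\qquad D_2=24k\,(84k+12q+2-2p^2)+2.\]
Proposition \ref{prop:arith}(1) forces $k=1$, that is $m=q=1$. Since $\HFK(K,1)$ has dimension one, $K$ is fibred by Ghiggini's theorem \cite{Gh}. The only hyperbolic fibred knot of genus one is the figure-eight.
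\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:strong}]
By Theorem \ref{teo:definite} we can assume that $-Y$ is negative-definite. For a positive surgery with this orientation, Wu \cite{Wu}, extending \cite{OS-Seifert}, proves that all the torsion coefficients of $K$ are non-negative and that $\HFK(K,g)$ is supported in even gradings.

Lemma \ref{lemma:Alexander} then gives $t_0(K)=0$ and $\Delta_K=f^2$, with $f$ as in the statement. The group $\HFK(K,g)$ is non-zero and its dimension equals $\delta_g$. Thus $\delta_g$ is the leading coefficient of $f^2$, which is $1$. By Ni's theorem \cite{Ni} the knot $K$ is fibred; moreover, $g$ is twice the top degree of $f$.

We show that $q=1$ with the degeneracy slope argument of Gabai \cite{Gab}. The monodromy of $K$ is pseudo-Anosov; let $b\geq1$ be the number of its prongs at the boundary. Its fractional Dehn twist coefficient changes sign under mirroring, so it vanishes. This means that each boundary prong is fixed and sweeps out a meridian of $K$. By Fried's construction \cite{Fr}, the suspension flow induces a flow on $Y$ for which the core of the surgery is an orbit with $bq$ prongs.

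If $q\geq2$ then this flow is pseudo-Anosov. Barbot and Fenley \cite{BF} prove that a pseudo-Anosov flow on a Seifert fibred space is, up to finite covers, equivalent to a geodesic flow; in particular, it has no singular orbits. So $bq=2$, which gives $b=1$, and the monodromy has no interior singularities. But then the Euler--Poincar\'e formula gives $b=4g-2$, a contradiction. Hence $q=1$.

It remains to exclude $g=2$. In this case $f=t-1+t^{-1}$, so $\nabla_K=(1+z^2)^2$, $c_2=2$ and $c_4=1$. Lemma \ref{lemma:D2} gives $D_2=4514+96p^2$, contradicting Proposition \ref{prop:arith}(2).
\end{proof}

\section{Proof of Proposition \ref{prop:arith}}
Set $\epsilon=12q+2-2p^2$. If $p=1$ then $\epsilon\in\{12,24,36,48\}$. If $p>1$ then $\epsilon\in\{18,6,-4,-18\}$, and the value $-18$ occurs only for $p=4$. We distinguish two cases according to the number of singular fibres.

\begin{itemize}
\item $n\geq4$

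At most two multiplicities are even, since otherwise the cyclic group $H_1(Y;\Z)$ would surject onto $(\Z/2\Z)^2$. Hence
\[n-2>s_4>s_2\geq n-2-\frac12-\frac{n-2}9\geq\frac{23}{36}\,(n-2).\]
Since $D_1\geq as_2$, this gives
\[\frac{D_2}{D_1^2}\leq1+\frac{s_4}{s_2^2}<1+\frac12\Big(\frac{36}{23}\Big)^2<\frac94 .\]
The equations in (1), with $k\geq2$, would give $D_1\leq25k$ and $D_2>24k(84k-18)\geq1800k^2$. The ratio would then exceed $2.88$, so (1) holds.

For (2), the same bounds give $D_2>2.9\,a^2$, while $4514+96p^2\leq6050$. Equality would force $a\leq45$, which leaves only the multiplicities $(2,2,3,3)$. These have $D_2=4514$, so (2) holds.

\medskip
\item $n=3$

Let $P_\pm=(a_1\pm1)(a_2\pm1)(a_3\pm1)$. Expanding \eqref{eq:def} gives $D_1=2P_-+2$ and $D_2=2P_-P_++2$. The equations in (1) become
\[P_-=12k\qquad\text{and}\qquad P_+=84k+\epsilon .\]
For $k\geq2$ they imply $P_-\geq24$ and $P_+/P_-\geq7-\frac{18}{24}=\frac{25}4$.

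The ratio $P_+/P_-$ is decreasing in each multiplicity. It is at most $\frac{50}9$ if $a_1\geq3$ and $a_2\geq4$, and at most $\frac{147}{25}$ if $a_1=2$ and $a_2\geq6$. If $(a_1,a_2)$ is $(3,3)$ or $(2,5)$, then $P_-\geq24$ gives $a_3\geq7$, and the ratio is at most $\frac{16}3$ or $6$ respectively. All of these numbers are smaller than $\frac{25}4$. Three pairs are left:
\[\begin{array}{c|c|c|c}
(a_1,a_2)&a_3&P_+&\epsilon=P_+-84k\\ \hline
(2,2)&12k+1&108k+18&24k+18\\
(2,3)&6k+1&72k+24&24-12k\\
(2,4)&4k+1&60k+30&30-24k
\end{array}\]
In the first row $\epsilon\geq66$, and in the second $\epsilon$ is a non-positive multiple of $12$; neither is allowed. The third row forces $k=2$ and $p=4$, with multiplicities $(2,4,9)$. In this case the order of $H_1(Y;\Z)$ is $72|e|=|36b_1+18b_2+8b_3|$, for integers $b_i$ with $b_2$ odd. This is congruent to $2$ modulo $4$, contradicting $p=4$. This proves (1).

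For (2) we must show that $N=P_-P_+=\prod_i(a_i^2-1)$ is none of $2304$, $2448$, $2688$ and $3024$. If it were, then $(a_1^2-1)(a_2^2-1)^2\leq3024$, which leaves six pairs $(a_1,a_2)$. For each pair we list the integer values of
\[a_3^2=1+\frac{N}{(a_1^2-1)(a_2^2-1)}\]
as $N$ runs over the four numbers:
\[\begin{array}{c|l}
(a_1,a_2)&\text{integer values}\\ \hline
(2,2)&257,\ 273,\ 337\\
(2,3)&97,\ 103,\ 113,\ 127\\
(2,4)&\text{none}\\
(2,5)&33,\ 35,\ 43\\
(3,3)&37,\ 43\\
(3,4)&\text{none}
\end{array}\]
None of these is a square, which proves (2).\qed
\end{itemize}

\end{document}
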